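\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\numberwithin{equation}{section}

\title{Toric degenerations from matching fields\\ beyond degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohammadi and Shaw showed that the ideal of a non-hexagonal coherent $3\times n$ matching field agrees in degree two with the corresponding initial ideal of the Pl\"ucker ideal. We prove that the two ideals also agree in degree three, and that they can differ in degree four. We then show that every column-lexicographic matching field gives a normal toric degeneration of $\Gr(3,n)$. Lastly, for all $k$, we prove that normality of a toric degeneration of $\Gr(k,n)$ from a matching field is decided by the position of one explicit lattice point.
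\end{abstract}

\section{Introduction}

This paper determines the exact range of degrees in which the hexagon of Mohammadi and Shaw is the only obstruction to a toric degeneration of $\Gr(3,n)$ from a matching field.

A generic $k\times n$ weight matrix $M$ selects one term from each maximal minor of a matrix of indeterminates. This selection is a coherent matching field $\Lambda$. The relations among the selected terms form a toric ideal $\I_\Lambda$, which contains the initial ideal $\ini_{w_M}(\I_{k,n})$ of the Pl\"ucker ideal. When the two ideals are equal, $\Lambda$ \emph{produces a toric degeneration}. Equivalently, the minors form a Khovanskii, or SAGBI, basis.

For $k=3$ the ideals agree in degree two exactly when $\Lambda$ is non-hexagonal \cite[Proposition 3.7]{MS}. Hence, if $\I_\Lambda$ is generated by quadrics, then $\Lambda$ produces a toric degeneration exactly when it is non-hexagonal \cite[Theorem 1.3]{MS}. We show that the same condition controls degree three.

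\begin{Theorem}\label{thm:cubic}
Let $\Lambda$ be a non-hexagonal $3\times n$ matching field induced by $M$. Then $\I_\Lambda$ has no minimal generator of degree three, and
$$(\I_\Lambda)_d=\ini_{w_M}(\I_{3,n})_d\qquad\text{for all } d\le 3 .$$
\end{Theorem}

This weakens the hypothesis of \cite[Theorem 1.3]{MS}.

\begin{Corollary}\label{cor:cubic}
Let $\Lambda$ be a coherent $3\times n$ matching field whose ideal is generated in degrees at most three. Then $\Lambda$ produces a toric degeneration if and only if it is non-hexagonal, and in that case its ideal is generated by quadrics.
\end{Corollary}

The bound $d\le3$ in Theorem \ref{thm:cubic} is optimal.

\begin{Theorem}\label{thm:sharp}
For every $n\ge9$ there is a non-hexagonal coherent $3\times n$ matching field with $(\I_\Lambda)_4\ne\ini_{w_M}(\I_{3,n})_4$. For $n=8$ there is one for which the two ideals differ in degree five.
\end{Theorem}

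We next give a family for which equality holds in all degrees. A matching field is \emph{column-lexicographic} if it comes from a lexicographic order that lists the variables column by column. The order inside each column is arbitrary, so there are $6^n$ choices when $k=3$.

\begin{Theorem}\label{thm:lex}
Every column-lexicographic $3\times n$ matching field produces a toric degeneration of $\Gr(3,n)$. Its ideal is generated by quadrics and its toric ring is normal.
\end{Theorem}

Normality is not automatic, as a $3\times9$ example of Bruns and Conca shows \cite[Section 3]{BC}. To every coherent matching field we attach an explicit lattice point $\omega_\Lambda$, see Definition \ref{def:omega}. Let $\Pi_\Lambda$ be the matching field polytope. The next result reduces normality of the degeneration to a linear program.

\begin{Theorem}\label{thm:normal}
Let $\Lambda$ be a coherent $k\times n$ matching field, with $2\le k<n$. No lattice point other than $\omega_\Lambda$ lies in the relative interior of $n\Pi_\Lambda$. If $\Lambda$ produces a toric degeneration, then its toric ring is normal if and only if $\omega_\Lambda$ lies in this relative interior.
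\end{Theorem}

We now describe the closest earlier work. The failure of the SAGBI property for $\Gr(3,6)$ was found by Speyer and Sturmfels \cite{SS}. The block diagonal family of \cite{MS} has been extended with tableaux and Gr\"obner bases \cite{CM,HO,HK} and with combinatorial mutations \cite{CHM,CMZ,Ko}. Those results concern particular families, whereas Theorem \ref{thm:cubic} applies to all non-hexagonal fields.

Bruns and Conca \cite[Section 3]{BC} showed by computer that the $3\times3$ minors are a SAGBI basis for all reverse lexicographic orders when $n\le7$, but not when $n=8$. Their computation already implies that some non-hexagonal $3\times8$ field produces no toric degeneration. What Theorem \ref{thm:sharp} adds is failure in the lowest possible degree, and a proof by hand. Steinert \cite{St} used Ehrhart theory to show that the anticanonical polytope of a normal toric degeneration of a partial flag variety has a unique interior lattice point. We use the same reasoning for one implication of Theorem \ref{thm:normal}. The additions are the formula for the point and the converse.

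We do not obtain a full classification of the $3\times n$ matching fields that produce toric degenerations, see Remark \ref{rem:open}.

Section \ref{sec:prelim} sets up notation. Theorems \ref{thm:cubic} and \ref{thm:sharp} are proved in Section \ref{sec:cubic}, Theorem \ref{thm:lex} in Section \ref{sec:lex}, and Theorem \ref{thm:normal} in Section \ref{sec:polytopes}.

\section{Preliminaries}\label{sec:prelim}

Let $X=(X_{rj})$ be a $k\times n$ matrix of indeterminates over a field $\K$. Its maximal minors $P_I$ generate the Pl\"ucker algebra $\A$, graded by $\deg P_I=1$. Their ideal of relations is $\I_{k,n}$.

A real matrix $M=(m_{rj})$ gives $X_{rj}$ the weight $m_{rj}$, and initial forms consist of the terms of lowest weight. We always assume that the initial form of each $P_I$ is a single term, so that $M$ induces a coherent matching field $\Lambda$. The weights of these terms form the vector $w_M$, and their ideal of relations is $\I_\Lambda$. Their exponent vectors $v_I\in\mathbb Z^{k\times n}$ have convex hull $\Pi_\Lambda$ and generate a graded monoid $\Gamma=\bigsqcup_d\Gamma_d$. The \emph{toric ring} of $\Lambda$ is $\K[\Gamma]$.

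\begin{Lemma}\label{lem:count}
We have $\ini_{w_M}(\I_{k,n})_d\subset(\I_\Lambda)_d$, with equality if and only if $|\Gamma_d|=\dim\A_d$. If equality holds, then every monomial in the initial form of an element of $\A_d$ has its exponent in $\Gamma_d$.
\end{Lemma}

\begin{proof}
The inclusion is \cite[Lemma 11.3]{Stu}, and the two spaces have codimensions $\dim\A_d$ and $|\Gamma_d|$. For each element of $\Gamma_d$ choose a product of minors with that initial exponent. These products are linearly independent, so in the case of equality they are a basis of $\A_d$. Their initial terms cannot cancel in a linear combination.
\end{proof}

In particular, equality depends only on $\Lambda$ and $d$, and not on $M$ or $\K$.

Now let $k=3$. A triple $(a,b,c)$ is \emph{admissible} if $\pm X_{1a}X_{2b}X_{3c}$ is the initial term of a minor. A \emph{tableau} is an unordered list of admissible triples, called its columns. The space $(\I_\Lambda)_d$ is spanned by the binomials of pairs of tableaux with $d$ columns that are \emph{row-wise equal}, meaning that corresponding rows agree as multisets.

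A \emph{swap} exchanges the entries of two columns in one row, provided both new columns are admissible. An exchange in two rows is the same as an exchange in the third. Two tableaux are \emph{connected} if a sequence of swaps joins them, and then their binomial lies in the ideal generated by $(\I_\Lambda)_2$. Row-wise equal tableaux with two columns are always connected.

Each index $j$ defines a tropical line in $\mathbb R^3/\mathbb R(1,1,1)$. Its $r$-th sector consists of the points $u$ at which $m_{rj}-u_r$ is smaller than the other two numbers $m_{sj}-u_s$. This is the normalisation of the figures in \cite{MS}. The \emph{covector} $(S_1,S_2,S_3)$ of a cell lists in $S_r$ the lines whose $r$-th sector contains the cell.

\begin{Definition}[{\cite[Definition 3.6]{MS}}]
A $3\times6$ matching field is \emph{hexagonal} if it is induced by an arrangement whose cell with $|S_1|=|S_2|=|S_3|=2$ is a hexagon. A $3\times n$ field is \emph{non-hexagonal} if none of its restrictions to six indices is hexagonal.
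\end{Definition}

\begin{Proposition}[{\cite[Proposition 3.7]{MS}}]\label{prop:MS}
A coherent $3\times n$ matching field is non-hexagonal if and only if $(\I_\Lambda)_2=\ini_{w_M}(\I_{3,n})_2$.
\end{Proposition}

\section{Cubic relations and tropical line arrangements}\label{sec:cubic}

For each index $j$ put
$$x_j=m_{1j}-m_{2j},\qquad y_j=m_{2j}-m_{3j},\qquad z_j=m_{3j}-m_{1j},$$
so that $x_j+y_j+z_j=0$. Comparing one term of a minor with the other five shows that $(a,b,c)$ is admissible if and only if
\begin{equation}\label{eq:adm}
x_a<x_b,\qquad y_b<y_c,\qquad z_c<z_a,\qquad x_a+y_b+z_c<0,\qquad z_a+x_b+y_c>0 .
\end{equation}
For distinct $a,b,c$ it suffices to have all five inequalities weakly, because the lowest term is unique. A cyclic permutation of the rows of $M$ permutes $x,y,z$ cyclically. A transposition of the rows exchanges the last two inequalities.

\begin{Lemma}\label{lem:hex}
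Let $S_1,S_2,S_3$ be two-element sets of indices, and put $d_{rs}=\min_{p\in S_r}(m_{sp}-m_{rp})$. The following are equivalent.
\begin{enumerate}
\item[(a)] The sets are disjoint and form the covector of a hexagon in the arrangement of their six lines.
\item[(b)] We have $d_{rt}<d_{rs}+d_{st}$ whenever $\{r,s,t\}=\{1,2,3\}$.
\item[(c)] The sets are disjoint, and for all $r\ne s$ and $p\in S_s$ the admissible ordering of $S_r\cup\{p\}$ has $p$ in row $s$.
\end{enumerate}
In particular, hexagons can be detected with any matrix inducing $\Lambda$.
\end{Lemma}

\begin{proof}
The cell in question is defined by the six inequalities $u_s-u_r<d_{rs}$. If (b) fails, one of them is redundant, so (a) fails. If (b) holds, adding two of its inequalities gives $d_{rs}+d_{sr}>0$. On the line $u_r=0$, $u_t=d_{rt}$, the other five inequalities then cut out the interval
$$\max(-d_{sr},\,d_{rt}-d_{st})<u_s<\min(d_{rs},\,d_{rt}+d_{ts}),$$
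which is non-empty. So the cell is a hexagon. Since it is non-empty, the sets are disjoint.

Put $\theta=d_{31}-d_{32}$. The inequalities $d_{32}<d_{31}+d_{12}$ and $d_{31}<d_{32}+d_{21}$ read
\begin{equation}\label{eq:theta}
\max_{p\in S_1}x_p<\theta<\min_{p\in S_2}x_p .
\end{equation}
If $S_3=\{b,c\}$ with $y_b\le y_c$, then $\theta=\min(x_b,-y_b-z_c)$. Thus $x_p<\theta$ says that $(p,b,c)$ satisfies the first and fourth inequalities of \eqref{eq:adm}. By symmetry in the rows, (c) implies (b).

Conversely, assume (b) and let $p\in S_1$. From $d_{13}+d_{31}>0$ we get $z_p>z_b,z_c$, and so $z_p+x_b+y_c>z_b+x_b+y_b=0$. Together with $x_p<\theta$ this shows that $(p,b,c)$ is admissible. Now (c) follows by symmetry.
\end{proof}

\begin{Lemma}\label{lem:exchange}
If $(a,b,c)$ and $(a,b',c')$ are admissible, then so is $(a,b,c')$ or $(a,b',c)$. The same holds for triples sharing an entry in another row.
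\end{Lemma}

\begin{proof}
Add constants to the rows of $M$ so that $x_a=y_a=z_a=0$. Then \eqref{eq:adm} is equivalent to $x_b>0$, $z_c<0$ and $\alpha_b<\beta_c$, where $\alpha_b=\max(y_b,-x_b)$ and $\beta_c=\min(y_c,-z_c)$. The smaller of $\alpha_b,\alpha_{b'}$ is less than both $\beta_c$ and $\beta_{c'}$.
\end{proof}

In the next lemma and proposition we have indices $a_r,b_r,c_r$ for $r=0,1,2$, not necessarily distinct. We abbreviate $(a_r,b_s,c_t)$ to $rst$.

\begin{Lemma}\label{lem:forced}
Suppose that $rst$ is admissible when $r+s+t=2$ or $\{r,s,t\}=\{0,1,2\}$, and is not admissible when $r+s+t=4$. Then $\Lambda$ has a hexagonal restriction.
\end{Lemma}

\begin{proof}
Any two entries of $211$ occur together in one of the admissible triples $210$, $201$, $011$. So $211$ satisfies the first three inequalities of \eqref{eq:adm}, and likewise do $121$ and $112$. Call each of these triples \emph{positive} if it violates the fourth inequality, and \emph{negative} if it violates the fifth. For a positive triple $(a,b,c)$ we have $x_c=-y_c-z_c<-y_b-z_c\le x_a$. This computation and its symmetric versions give
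\begin{align*}
\text{positive:}&\qquad x_c<x_a<x_b,\qquad y_a<y_b<y_c,\qquad z_b<z_c<z_a,\\
\text{negative:}&\qquad x_a<x_b<x_c,\qquad y_b<y_c<y_a,\qquad z_c<z_a<z_b .
\end{align*}
If $121$ were positive and $211$ negative, we would have $x_{c_1}<x_{a_1}<x_{b_1}<x_{c_1}$. By cyclic symmetry the three triples therefore have the same sign. The hypotheses are invariant under all permutations of the rows, so we may assume that they are positive.

We show that
$$S_1=\{c_2,a_0\},\qquad S_2=\{a_2,b_0\},\qquad S_3=\{b_2,c_0\}$$
satisfy Lemma \ref{lem:hex}(b). Each set has two elements, since they occur together in an admissible triple. By cyclic symmetry it suffices to prove \eqref{eq:theta}, where $\theta=\min(x_{b_2},-y_{b_2}-z_{c_0})$.

Since $020$ and $120$ are admissible, $x_{a_0}<\theta$ and $x_{a_1}<\theta$. Since $112$ is positive, $x_{c_2}<x_{a_1}$. This proves the left inequality of \eqref{eq:theta}.

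The triple $220$ satisfies the second and third inequalities of \eqref{eq:adm}, because $020$ and $200$ are admissible. Positivity of $121$ and $211$ gives $z_{b_2}<z_{c_1}<z_{a_2}$. Hence the entries of $220$ are distinct, and
$$z_{a_2}+x_{b_2}+y_{c_0}>z_{b_2}+x_{b_2}+y_{b_2}=0 .$$
If $x_{a_2}\le\theta$, then $220$ would satisfy all of \eqref{eq:adm} weakly and would be admissible. So $\theta<x_{a_2}$. Finally $x_{a_2}<x_{b_0}$, because $200$ is admissible.
\end{proof}

\begin{Proposition}\label{prop:three}
If $\Lambda$ is non-hexagonal, then any two row-wise equal tableaux $T,T'$ with three columns are connected.
\end{Proposition}

\begin{proof}
Label the entries so that $T$ has columns $000,111,222$, and label the entries of $T'$ with the same nine labels. Subscripts are read modulo $3$. It is enough to reach a common column, since only two columns then remain.

\emph{Case 1: some column of $T'$ shares two labels with a column of $T$.} After permuting rows and subscripts, we may assume that $T'$ contains $001$. Let $rs0$ be the column of $T'$ containing $c_0$. If $110$ is admissible, a swap in $T$ creates $001$. If $rs1$ is admissible, a swap in $T'$ creates $000$. If $r=1$ or $s=1$, one of these holds by Lemma \ref{lem:exchange} applied to $111$ and $rs0$.

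It remains to treat $T'=\{001,112,220\}$. If $(a_r,b_r,c_{r-1})$ is admissible for some $r$, a swap in $T$ creates the column $(a_{r-1},b_{r-1},c_r)$ of $T'$. Otherwise each pair $(a_r,b_r)$ forms an admissible triple with $c_r$ and $c_{r+1}$, but not with $c_{r-1}$. For a fixed pair, \eqref{eq:adm} imposes only a lower bound on $y_c$ and an upper bound on $z_c$. So each of $c_0,c_1,c_2$ has the strictly smallest $y$ or the strictly largest $z$ among the three. This is impossible.

\emph{Case 2: no two such columns share two labels.} Write the columns of $T'$ as $(a_r,b_{\sigma(r)},c_{\tau(r)})$. Then $\sigma$, $\tau$ and $\sigma^{-1}\tau$ have no fixed points, so we may assume that $T'=\{012,120,201\}$. A swap in $T$ or $T'$ makes one of these permutations odd, and so leads to Case 1. Suppose then that neither tableau allows a swap. Consider the cyclic sequence
$$002,\quad 220,\quad 101,\quad 010,\quad 122,\quad 211 .$$
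Consecutive triples arise by exchanging one row between two columns, alternately of $T$ and of $T'$. So no two consecutive triples are admissible. On the other hand, Lemma \ref{lem:exchange} applied to the pairs $\{000,012\}$, $\{222,120\}$, $\{111,201\}$ shows that one of any two opposite triples is admissible. The admissible triples in the sequence are therefore exactly
$$U=\{002,101,122\}\qquad\text{or}\qquad V=\{220,010,211\}.$$

The same alternative holds after adding $1$ or $2$ to all subscripts. Two of these three shifts make the same choice. The symmetry $(r,s,t)\mapsto(-r,-t,-s)$, which exchanges the last two rows, preserves $T$ and $T'$ and exchanges $U$ and $V$. After using it if necessary, and shifting the subscripts, we may assume that the shifts by $0$ and $1$ both choose $U$. We then know the following triples:
\begin{align*}
\text{admissible:}&\quad 000,\ 111,\ 222,\ 012,\ 120,\ 201,\qquad 002,\ 101,\ 122,\ 110,\ 212,\ 200;\\
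\text{not admissible:}&\quad 220,\ 010,\ 211,\ 001,\ 121,\ 022.
\end{align*}
Relabel by $(r,s,t)\mapsto(r-1,s,t+1)$. The lists become
\begin{align*}
\text{admissible:}&\quad 201,\ 012,\ 120,\ 210,\ 021,\ 102,\qquad 200,\ 002,\ 020,\ 011,\ 110,\ 101;\\
\text{not admissible:}&\quad 121,\ 211,\ 112,\ 202,\ 022,\ 220.
\end{align*}
Lemma \ref{lem:forced} now gives a hexagonal restriction, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic} and Corollary \ref{cor:cubic}]
Let $\Lambda$ be non-hexagonal. By Proposition \ref{prop:three}, $(\I_\Lambda)_3$ lies in the ideal generated by $(\I_\Lambda)_2$. By Proposition \ref{prop:MS}, that ideal lies in $\ini_{w_M}(\I_{3,n})$. Both ideals vanish below degree two, so Lemma \ref{lem:count} gives the theorem. If $\I_\Lambda$ is generated in degrees at most three, it follows that it is generated by quadrics and equals the initial ideal. The remaining implication of the corollary is contained in Proposition \ref{prop:MS}.
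\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n\ge9$, and let the $j$-th column of $M$ be $(x_j,0,-y_j)$, with the following values.
$$\begin{array}{c|ccccc|ccc|c}
j&1&2&3&4&5&6&7&8&j\ge9\\ \hline
x_j&-30&-20&0&20&21&-40&5&40&41+j\\
y_j&100&400&200&500&300&1030&1000&993&1000(j-7)
\end{array}$$
For $p<q$ in $\{6,7,8\}$ put $\theta_{pq}=x_p+y_p-y_q$. Thus $\theta_{67}=-10$, $\theta_{68}=-3$ and $\theta_{78}=12$. By \eqref{eq:adm} the following triples are admissible:
\begin{itemize}
\item $(a,b,c)$, whenever $x_a<x_b$ and $y_c\ge\max(y_a,y_b)+100$;
\item $(a,q,p)$ if $x_a<\theta_{pq}$, and $(p,a,q)$ if $x_a>\theta_{pq}$, where $a\le5$ and $6\le p<q\le8$;
\item $(6,8,7)$.
\end{itemize}
Every three-element set occurs here, so this describes a coherent matching field $\Lambda$.

\emph{The field is non-hexagonal.} Suppose that $S_1,S_2,S_3$ satisfy Lemma \ref{lem:hex}(b). Choose $p\in S_1$ with $d_{13}=z_p$ and $q\in S_2$ with $d_{23}=-y_q$. From
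$$d_{13}<d_{12}+d_{23}\le-x_p-y_q\qquad\text{and}\qquad d_{23}<d_{21}+d_{13}\le x_q+z_p$$
we get $y_q<y_p$ and $z_q<z_p$. This forces $6\le p<q\le8$. Every $c\in S_3$ has $y_c>y_q$ and $z_c<z_p$, since $d_{23}+d_{32}>0$ and $d_{13}+d_{31}>0$.

If both elements of $S_3$ are at least $9$, then $\theta=x_{\min S_3}>x_q$, contrary to \eqref{eq:theta}. The only other possibility is $S_1=\{6,a\}$, $S_2=\{8,b\}$, $S_3=\{7,c\}$ with $p=6$, $q=8$ and $c\ge9$. The inequalities $d_{12}<d_{13}+d_{32}$, $d_{12}+d_{21}>0$ and $d_{21}<d_{23}+d_{31}$ then give
$$\theta_{67}<x_a<x_b<\theta_{78}.$$
But apart from $7$, only the index $3$ has its $x$-value in this interval. So no such sets exist.

\emph{Two initial monomials outside $\Gamma$.} Write $[abc]$ for the determinant of the columns $a,b,c$ of $X$ in this order, and put
\begin{align*}
F_4&=[629][387][132][457]-[637][489][127][352],\\
F_5&=[629][286][132][348][458]-[648][489][352][126][238].
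\end{align*}
All these triples are admissible. In each line the two tableaux are row-wise equal, so the two initial terms cancel.

The weight gaps between the initial term of $[abc]$ and its other terms are the slacks in \eqref{eq:adm}. For the triples above all slacks are at least $7$, except $x_5-x_4=1$, which occurs exactly once in each line. So the initial forms of $F_4$ and $F_5$ are single terms, obtained from the first product by exchanging the rows of $4$ and $5$ in its last factor. Their row contents are
$$\begin{array}{c|ccc}
&\text{row }1&\text{row }2&\text{row }3\\ \hline
F_4&1,3,5,6&2,3,4,8&2,7,7,9\\
F_5&1,2,3,5,6&2,3,4,4,8&2,6,8,8,9.
\end{array}$$
Suppose that a tableau has one of these contents. Its column with $5$ in row $1$ has $8$ in row $2$. Since $x_5>\theta_{68},\theta_{78}$, this column is $(5,8,9)$. The column with $2$ in row $3$ has its other entries in $\{1,3,5\}$, so it is $(1,3,2)$. The column with $2$ in row $2$ must then begin with $6$. Since $x_2<\theta_{67},\theta_{68}$, it is $(6,2,9)$. This uses $9$ twice, a contradiction.

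By Lemma \ref{lem:count}, $F_4$ shows that the ideals differ in degree four. The polynomial $F_5$ involves only the indices $1,\dots,6,8,9$. Restricting $\Lambda$ to these proves the claim for $n=8$.
\end{proof}

\section{Column-lexicographic matching fields}\label{sec:lex}

\begin{Definition}
Give each index $j$ a linear order of preference on the three rows. For $j_1<j_2<j_3$, let $j_1$ take its favourite row, let $j_2$ take its favourite among the other two, and let $j_3$ take the last row. The resulting matching field is \emph{column-lexicographic}.
\end{Definition}

Such a field is coherent. It is induced by the matrix whose $j$-th column has the entries $0$, $10^{-j}$, $2\cdot10^{-j}$ in the order of preference of $j$.

\begin{Example}
If every index ranks the rows as $1,2,3$, we get the diagonal matching field. Changing the favourite row of the index $1$ to row $2$ gives the field $B\Lambda_{1,n-1}$ of \cite{MS}.

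In a block diagonal field of \cite{MS}, one row always receives the largest index for some linear order. Most column-lexicographic fields have no such row when $n$ is large. Indeed, let $1,2,3$ have distinct favourite rows, and let $r$ be the middle choice of an index $p$ with $3<p<n$. Among the sets $\{j,p,n\}$ with $j\le3$, one puts $p$ in row $r$ and another puts $n$ in row $r$. For $n\ge7$ this can occur for all three rows.
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:lex}]
Take disjoint pairs $S_1,S_2,S_3$, and let $S_r$ be the pair with the smallest maximum. When the maximum of either other pair is added to $S_r$, it comes last and receives the one remaining row. Both maxima thus receive the same row, so Lemma \ref{lem:hex}(c) fails. Hence $\Lambda$ is non-hexagonal. By Corollary \ref{cor:cubic}, it remains to prove quadratic generation and normality.

Fix a content with $d$ entries in each row. Order all $3d$ entries by increasing index. Among entries with the same index, put less preferred rows first. An entry with index $j$ in row $r$ \emph{requires} the rows that $j$ prefers to $r$. A column is admissible exactly when, for each of its entries, the required rows are occupied by earlier entries. The rule for ties ensures that such a column has no repeated index.

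We process the entries in order and group them into \emph{blocks}. A block has at most one entry in each row, and it is \emph{large} if it is not a singleton. Let $e$ be the next entry, say in row $r$, and let $s,t$ be the other rows.
\begin{enumerate}
\item[(0)] If $e$ requires no row, make it a singleton.
\item[(1)] If $e$ requires only row $s$, join it to a singleton in row $s$, provided one exists and there are fewer than $d$ large blocks. Otherwise join it to a block with rows $\{s,t\}$.
\item[(2)] If $e$ requires both rows, join it to a block with rows $\{s,t\}$ if one exists. Otherwise join it to two singletons in rows $s$ and $t$.
\end{enumerate}
Choices among blocks with the same rows are made by any fixed rule. The procedure \emph{fails} if a step cannot be carried out.

Every block meets the requirements of its own entries. There are never more than $d$ large blocks. This is built into (1), and when (2) uses two singletons, all existing large blocks contain an entry of row $r$ other than $e$. So if the procedure succeeds, we obtain a tableau by putting the large blocks in different columns and filling the other places with the singletons. Any two such tableaux are connected by swaps of singletons.

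\emph{Claim.} If some tableau $T$ has the given content, then the procedure succeeds, and $T$ is connected to a tableau in which each final block lies in one column.

Suppose that each current block lies in one column of $T$, and let $C$ be the column of the next entry $e$. The entries of $C$ in the rows required by $e$ have been processed. Exchanging two unions of blocks that occupy the same rows in two columns is always a swap, because processed entries precede unprocessed ones. This settles step (2): the blocks needed there exist and can be moved into $C$.

Consider step (1). If the entry of $C$ in row $s$ is a singleton, then $C$ contains no large block. So the procedure chooses a singleton, and we move it into $C$. Otherwise $C$ consists of $e$ and a block $B$ with rows $\{s,t\}$. If the procedure chooses a block with these rows, we again move it into $C$.

It remains to treat the case where $C=B\cup\{e\}$ and the procedure chooses a singleton $f$. Then some column $D$ contains no large block. We may assume that $f\in D$. Indeed, if the column of $f$ contains a large block, that block fills rows $r$ and $t$, and exchanging $f$ with the entry of $D$ in row $s$ is a swap. Now exchange $e$ with the entry $e'$ of $D$ in row $r$. The entry $e'$ is a singleton or is unprocessed, so $B\cup\{e'\}$ is admissible. In $D$ the requirement of $e$ is met by $f$, and the third entry is a singleton or comes after both $f$ and $e$. So this is a swap, and the claim follows by induction.

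By the claim, all tableaux with the same content are connected. Thus $\I_\Lambda$ is generated by quadrics.

For normality, let $u$ be an integer vector with $Nu\in\Gamma$ for some $N\ge1$. Then $u$ is non-negative with equal row sums, so it is a content. Run the procedure on $u$ and on $Nu$, treating the entries of $Nu$ in batches of $N$ copies. By induction, before each batch the number of blocks with any given rows is $N$ times the corresponding number for $u$. So all copies in a batch follow the same rule as the single entry, and a failure for $u$ would be a failure for $Nu$. The procedure succeeds for $Nu$ by the claim. Hence it succeeds for $u$, and $u\in\Gamma$.
\end{proof}

\section{Matching field polytopes and normality}\label{sec:polytopes}

Let $2\le k<n$. Perturb $M$, without changing $\Lambda$, so that its entries are linearly independent over $\mathbb Q$. Each non-zero rational function $f$ in the $X_{rj}$ then has an initial Laurent monomial, whose exponent we denote by $\nu(f)$. Let $e_{rj}$ be the standard basis of $\mathbb Z^{k\times n}$.

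We recall the description of the unused variables due to Sturmfels and Zelevinsky \cite{SZ}. Fix a row $r$ and subtract it from all rows of $M$, which does not change $\Lambda$. Let $\mu_r$ be the exponent vector of the lightest matching of the other $k-1$ rows to distinct indices, and let $E_r$ be the set of these indices. Then
$$v_{E_r\cup\{j\}}=\mu_r+e_{rj}\qquad\text{for all } j\notin E_r .$$
No $v_I$ involves $e_{rp}$ with $p\in E_r$. Otherwise the matchings $\mu_r$ and $v_I-e_{rp}$ contain an alternating path from $p$ to an index $q\notin E_r$. On this path the edges of $\mu_r$ are lighter in total. Using them instead, and putting $q$ in row $r$, would give a lighter term of $P_I$.

It follows that $\Gamma$ generates the lattice $L$ of all integer matrices that have equal row sums and vanish at the positions $(r,p)$ with $p\in E_r$.

\begin{Definition}\label{def:omega}
Put
$$\omega_\Lambda=\sum_{r=1}^k\Big(\mu_r+\sum_{j\notin E_r}e_{rj}\Big).$$
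This is a point of $L$ with all row sums equal to $n$.
\end{Definition}

The point $\omega_\Lambda$ lies in the relative interior of $n\Pi_\Lambda$ exactly when $\omega_\Lambda=\sum_I\lambda_Iv_I$ has a solution with all $\lambda_I>0$. The proof of the next statement uses the Cartier operator, see \cite[Section 1.3]{BK}, in the manner familiar from Frobenius splittings of toric varieties \cite{Pa}.

\begin{Proposition}\label{prop:cartier}
Let $\K$ be algebraically closed of characteristic $p>0$. If $v\in L$ lies in the relative interior of $\mathbb R_{\ge0}\Gamma$, then $v-\omega_\Lambda=\nu(h)$ for some $h\in\A$.
\end{Proposition}

\begin{proof}
Fix a $k$-subset $J=\{j_1,\dots,j_k\}$, ordered so that $v_J=\sum_re_{rj_r}$, and put $I_r=E_r\cup\{j_r\}$. Define a $k\times n$ matrix $Y$ by
$$Y_{rj}=\det(X_{E_r},X_j)/\det(X_{E_r},X_{j_r}).$$
Its rows lie in the row space $W$ of $X$. We have $Y_{rj}=0$ for $j\in E_r$, $Y_{rj_r}=1$, and $\nu(Y_{rj})=e_{rj}-e_{rj_r}$ for $j\notin I_r$. In the determinant of $G=Y_J$ the diagonal term is the lightest, so $\nu(\det G)=0$.

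Let $\xi$ be the list consisting of $P_J$ and all $Y_{rj}$ with $j\notin I_r$. Since $P_I/P_J=\pm\det Y_I/\det G$, the fraction field of $\A$ is $\K(\xi)$. The vectors $\nu(\xi_i)$ form a basis of $L$. So the $\xi_i$ are algebraically independent, and $\nu$ maps $\K(\xi)^*$ to $L$.

Put $Z=X_J^{-1}X$. The canonical bundle of $\Gr(k,n)$ is $\mathcal O(-n)$, and accordingly
$$\Omega=P_J^{\,n}\;d\log P_J\wedge\bigwedge_{r,\;j\notin J}dZ_{rj}$$
generates the canonical sheaf of the affine cone away from its vertex. Since $\A$ is normal, the regular top forms there are exactly $\A\,\Omega$.

We express $\Omega$ in the coordinates $\xi$. From $Y=GZ$ we get $dY\equiv G\,dZ$ modulo $W$. Row $r$ of $dY$ is supported outside $I_r$, and the rows of $dZ$ are supported outside $J$. These two coordinate subspaces are complements of $W$, and the projection of the first to the second along $W$ has determinant $\pm P_{I_r}/P_J$. Therefore $\Omega=\sigma\bigwedge_id\log\xi_i$, where
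$$\sigma=\pm P_J^{\,n-k}(\det G)^{k-n}\prod_r\Big(P_{I_r}\prod_{j\notin I_r}Y_{rj}\Big).$$
In particular,
$$\nu(\sigma)=(n-k)v_J+\sum_r\Big(\mu_r+e_{rj_r}+\sum_{j\notin I_r}(e_{rj}-e_{rj_r})\Big)=\omega_\Lambda .$$

The monoid $\Gamma$ contains a translate of $L\cap\mathbb R_{\ge0}\Gamma$. As $v$ is interior, $qv-\omega_\Lambda\in\Gamma$ for a large power $q=p^\ell$. Choose a product of minors $f$ with $\nu(f)=qv-\omega_\Lambda$, and write
$$f\sigma=\sum_\alpha g_\alpha^{\,q}\,\xi^\alpha,\qquad g_\alpha\in\K(\xi),\quad 0\le\alpha_i<q .$$
The values of $\nu$ on the non-zero summands lie in distinct cosets of $qL$. Since $\nu(f\sigma)=qv$, we get $\nu(g_0)=v$. The $\ell$-th iterate of the Cartier operator sends $f\Omega$ to $g_0\bigwedge_id\log\xi_i=(g_0/\sigma)\Omega$, and it preserves regular top forms on a smooth variety. So $h=g_0/\sigma$ lies in $\A$, and $\nu(h)=v-\omega_\Lambda$.
\end{proof}

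\begin{proof}[Proof of Theorem \ref{thm:normal}]
By Lemma \ref{lem:count} the statement does not depend on $\K$, so we may apply Proposition \ref{prop:cartier}. Let $v$ be a lattice point in the relative interior of $n\Pi_\Lambda$. Then $v-\omega_\Lambda$ is the exponent of a monomial and has row sums zero. Hence $v=\omega_\Lambda$.

Now assume that $\Lambda$ produces a toric degeneration, so that $\nu(\A\setminus\{0\})=\Gamma$. Suppose that $\omega_\Lambda$ is interior, and let $u\in L\cap\mathbb R_{\ge0}\Gamma$. Then $u+\omega_\Lambda$ is interior to the cone, and Proposition \ref{prop:cartier} gives $u\in\Gamma$. So the toric ring is normal.

Conversely, if the toric ring is normal, then the Ehrhart polynomial of $\Pi_\Lambda$ is the Hilbert polynomial of $\Gr(k,n)$. By Serre duality its value at $-n$ is $\pm1$. By Ehrhart reciprocity $n\Pi_\Lambda$ has a lattice point in its relative interior, and this point must be $\omega_\Lambda$.
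\end{proof}

\begin{Remark}\label{rem:open}
If a $3\times n$ matching field produces a toric degeneration with normal toric ring, then it is non-hexagonal and $\omega_\Lambda$ lies in the relative interior of $n\Pi_\Lambda$. By Corollary \ref{cor:cubic} and Theorem \ref{thm:normal}, the converse holds when $\I_\Lambda$ is generated in degrees at most three. We expect the converse to hold without this hypothesis, but we have not proved it. Our arguments also do not decide whether every non-hexagonal $3\times7$ matching field produces a toric degeneration.
\end{Remark}

\begin{thebibliography}{CMZ}

\bibitem[BC]{BC} W.~Bruns and A.~Conca, \emph{Sagbi combinatorics of maximal minors and a Sagbi algorithm}, arXiv:2302.14345.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem[CHM]{CHM} O.~Clarke, A.~Higashitani and F.~Mohammadi, \emph{Combinatorial mutations and block diagonal polytopes}, arXiv:2010.04079.

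\bibitem[CM]{CM} O.~Clarke and F.~Mohammadi, \emph{Toric degenerations of Grassmannians and Schubert varieties from matching field tableaux}, arXiv:1904.00981.

\bibitem[CMZ]{CMZ} O.~Clarke, F.~Mohammadi and F.~Zaffalon, \emph{Toric degenerations of partial flag varieties and combinatorial mutations of matching field polytopes}, arXiv:2206.13975.

\bibitem[HK]{HK} A.~Higashitani and N.~Kowaki, \emph{New kinds of block diagonal matching fields and toric degenerations of Grassmannians}, arXiv:2505.00388.

\bibitem[HO]{HO} A.~Higashitani and H.~Ohsugi, \emph{Quadratic Gr\"obner bases of block diagonal matching field ideals and toric degenerations of Grassmannians}, J. Pure Appl. Algebra 226 (2022).

\bibitem[Ko]{Ko} N.~Kowaki, \emph{Tropical hyperplane arrangements and combinatorial mutations of the matching field polytopes of Grassmannians}, arXiv:2405.15215.

\bibitem[MS]{MS} F.~Mohammadi and K.~Shaw, \emph{Toric degenerations of Grassmannians from matching fields}, Algebraic Combinatorics 2 (2019), 1109--1124. Numbering follows arXiv:1809.01026.

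\bibitem[Pa]{Pa} S.~Payne, \emph{Frobenius splittings of toric varieties}, arXiv:0802.4302.

\bibitem[SS]{SS} D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. 4 (2004), 389--411.

\bibitem[St]{St} C.~Steinert, \emph{Reflexivity of Newton--Okounkov bodies of partial flag varieties}, arXiv:1902.07105.

\bibitem[Stu]{Stu} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

\bibitem[SZ]{SZ} B.~Sturmfels and A.~Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. 98 (1993), 65--112.

\end{thebibliography}
\end{document}
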